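\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,bottom=2.5cm,right=2.5cm,top=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\Ad{\mathbf{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\SU{\mathcal{SU}}
\newcommand\Bun{\mathfrak{Bun}}
\newcommand\Br{\operatorname{Br}}
\newcommand\inv{\operatorname{inv}}
\newcommand\End{\operatorname{End}}
\newcommand\PGL{\operatorname{PGL}}

\begin{document}

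\begin{center}
{\LARGE On integral points of moduli spaces of vector bundles and of del Pezzo manifolds}\\[6pt]
{\small Arithmetic purity for $\SU_C(r,L)$ and for intersections of two quadrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $M$ be the moduli space of stable vector bundles of rank $r$ and fixed determinant on a curve of genus $g\geq 2$ over a number field; if $g=r=2$ we assume the degree odd. We determine the adelic closure of the rational points on every open subset of $M$ whose complement has codimension at least two. It is cut out by one Brauer class, the obstruction to a universal bundle. When rank and degree are coprime, all these open subsets satisfy strong approximation with no place omitted, which answers a question of Wittenberg for this series of Fano manifolds. We also answer the question for del Pezzo manifolds of degree at least two in every dimension. In particular, a smooth intersection of two quadrics of dimension at least three with a rational point keeps strong approximation when a subset of codimension two is removed.
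\end{abstract}

\section{Introduction}

Strong approximation began as a theorem about simply connected algebraic groups, in the work of Eichler, Kneser and Platonov. Much later, Colliot-Th\'el\`ene and Xu \cite{CTX09} showed that the Brauer--Manin obstruction is as relevant for integral points as it is for rational ones, and the property became an object of study on general varieties. Let us call an open subset \textit{big} if its complement has codimension at least two. A big open subset of a smooth variety has the same fundamental group and the same Brauer group as the variety itself. Wittenberg therefore asked the following \cite[Question 2.11]{Wit}: if a smooth variety over a number field $k$ satisfies strong approximation off a finite set of places $\Sigma$, does every big open subset satisfy it as well?

\smallskip

This \textit{arithmetic purity} was first established for varieties with a large group action: affine spaces, many simply connected groups and homogeneous spaces (see \cite{CLX}, \cite{CH}), and complete toric varieties \cite{Ch}. Projective examples without such an action are recent. Zhang \cite{Zh} treats complete intersections of large dimension. The paper \cite{dP} treats del Pezzo surfaces of degree $2$, $3$ and $4$ and smooth cubic hypersurfaces, after work of Wei, Xu and Zhu on surfaces of degree at least $5$.

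\smallskip

On the other hand, the theory of vector bundles on curves supplies Fano varieties of unbounded dimension, with finite automorphism group and, in general, without simple equations. The arithmetic interest of these moduli spaces and of their forms was brought out by Lieblich \cite{Lie}. This paper describes their integral points.

Let $C$ be a smooth projective geometrically connected curve of genus $g\geq 2$ over $k$, let $r\geq 2$ and let $L$ be a line bundle on $C$. We denote by
$$M\subset \SU_C(r,L)$$
the moduli space of stable bundles of rank $r$ and determinant $L$, and we put $h=\gcd(r,\deg L)$. The variety $M$ is smooth, and it is projective if $h=1$. The obstruction to the existence of a universal bundle is a class $\alpha\in\Br(M)$, which has order $h$ over $\overline k$ \cite{BBGN}. For an open subset $U\subset M$ we set
$$U(\Ad_k)^\alpha=\Big\{(x_v)\in U(\Ad_k)\ \Big|\ \sum_v\inv_v\alpha(x_v)=0\Big\}.$$

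\begin{theorem}\label{main}
Assume that $(g,r,h)\neq(2,2,2)$ and let $U\subset M$ be a big open subset. Then:
\begin{enumerate}[\upshape (i)]
\item The closure of $U(k)$ in $U(\Ad_k)$ is $U(\Ad_k)^\alpha$, and this set is non-empty.
\item If $h=1$, then $U(k)$ is dense in $U(\Ad_k)$.
\item If $h>1$, then $U(\Ad_k)^\alpha\neq U(\Ad_k)$: the transcendental class $\alpha$ does obstruct strong approximation.
\end{enumerate}
\end{theorem}

No place is omitted, and $C$ need not have a rational point. If $g=r=2$ and $h=1$, then $M$ is geometrically an intersection of two quadrics in $\PP^5$. For such varieties we have a statement that involves no curve. Recall that a \textit{del Pezzo manifold} of degree $\delta$ is a smooth projective variety $X$ of dimension $n\geq2$ with an ample class $H$ such that $-K_X=(n-1)H$ and $H^n=\delta$.

\begin{theorem}\label{delpezzo}
Let $X$ be a del Pezzo manifold of degree $\delta\geq2$ over $k$, with $X(k)$ Zariski dense. Let $U\subset X$ be a big open subset and $\Sigma$ a finite, possibly empty, set of places. A point of $U(\Ad_k^\Sigma)$ lies in the closure of $U(k)$ if and only if its image in $X(\Ad_k^\Sigma)$ lies in the closure of $X(k)$.
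\end{theorem}

If $X(k)$ is non-empty and dense in $X(\Ad_k^\Sigma)$, it is Zariski dense. Hence Wittenberg's question has a positive answer for all del Pezzo manifolds of degree at least two. The cases that go beyond \cite{dP} include the quartic double spaces and the intersections of two quadrics of dimension at least three. For the latter, weak approximation is known as soon as there is a rational point (\cite{CTSS}, and \cite{CTS} in dimension three). We obtain the following, without the assumption of large dimension made in \cite{Zh}.

\begin{corollary}
Let $X\subset\PP^m_k$, $m\geq5$, be a smooth complete intersection of two quadrics with $X(k)\neq\emptyset$. Then $U(k)$ is dense in $U(\Ad_k)$ for every big open subset $U\subset X$.
\end{corollary}

We do not settle Wittenberg's question for arbitrary varieties, and our method says nothing about degree one (see Remark \ref{degreeone}).

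\medskip

The main tool for Theorem \ref{main} is the presentation of a vector bundle as a modification of the trivial bundle along a divisor. It goes back to Weil \cite{Weil} (see also \cite{BGL}). We use it in the form given by Alzati and Bolognesi \cite{AB} in rank two, and by Bolognesi and Brivio \cite{BB} in any rank: the determinant of $r$ sections of a bundle defines a divisor $N$, and the bundle is recovered from a configuration of points of $\PP^{r-1}$ indexed by $N$. The idea of the proof is to let $N$ vary in a linear system of large degree, and to place the points on a Severi--Brauer variety $B$ instead of $\PP^{r-1}$. The resulting space of configurations satisfies arithmetic purity for every $B$, and a big open subset of it maps to $U$. The condition $\sum\inv_v\alpha(x_v)=0$ is exactly what allows us to choose one $B$ over $k$ for which all the points $x_v$ lift.

For Theorem \ref{delpezzo} we move a rational point by two consecutive birational involutions, as is classical for cubic surfaces \cite{Man}. The first involution varies in a rational family, while the second one is fixed in advance. This keeps the set of bad places independent of the point that is being moved.

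\medskip

A word on conventions. Varieties are geometrically integral, and $\PP(V)$ is the space of lines in $V$. The letter $S$ always denotes a finite set of places containing the archimedean ones, $\cO_S$ is the ring of $S$-integers, and $\FF_v$ is the residue field at $v$. Calligraphic letters denote models over $\cO_S$. Adelic spaces always carry the adelic topology, so a basis of open sets of $U(\Ad_k)$ is given by the products $\prod_{v\in S}\Omega_v\times\prod_{v\notin S}\cU(\cO_v)$, where $\Omega_v\subset U(k_v)$ is open and $S$ may be taken as large as we wish.

\medskip

\textbf{Description of contents.}
Section 2 collects the arithmetic lemmas that we need on projective spaces, fibrations and Weil restrictions.

\smallskip

In Section 3 we construct the spaces of configurations, prove arithmetic purity for them and study their classifying map to $M$.

\smallskip

In Section 4 we compute the Brauer class of the fibers of the classifying map and prove Theorem \ref{main}. Section 5 spells out the case of the Coble quartic.

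\smallskip

Finally, Section 6 contains the proof of Theorem \ref{delpezzo}. It depends only on Lemma \ref{projective}.

\section{Big Open Subsets and Adelic Points}

We say that a smooth $k$-variety $Y$ is \textit{pure} if $Y'(k)$ is dense in $Y'(\Ad_k)$ for every big open subset $Y'\subset Y$. We allow $Y(\Ad_k)$ to be empty.

\subsection{Projective spaces}

Projective spaces are known to be pure (see for instance \cite{Ch}). We need a version with a prescribed model, so we include the proof.

\begin{lemma}\label{projective}
Let $\cW\subset\PP^m_{\cO_S}$ be an open subscheme whose generic fiber $W$ is big. Suppose that $\cW(\FF_v)\neq\emptyset$ for all $v\notin S$. Then $\cW(\cO_S)$ is dense in $\prod_{v\in S}\PP^m(k_v)$. In particular $\PP^m$ is pure.
\end{lemma}

\begin{proof}
Let $\Omega\subset\prod_{v\in S}\PP^m(k_v)$ be open and non-empty, and choose $p\in W(k)\cap\Omega$. There are finitely many $v\notin S$ such that $p\notin\cW(\cO_v)$. By weak approximation we find $p'\neq p$ in $\PP^m(k)$ which lies in $\cW(\cO_v)$ at each of these places, and which is outside the cone over $\PP^m\setminus W$ with vertex $p$. This cone is a proper closed subset because $W$ is big. The line $\ell$ through $p$ and $p'$ is then contained in $W$.

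The closure of $\ell$ in $\PP^m_{\cO_S}$ meets the complement of $\cW$ only over a finite set of places $S'$. For $v\in S'$ the open set $\ell(k_v)\cap\cW(\cO_v)$ contains $p$ or $p'$. Weak approximation on $\ell$ gives a point of $\ell(k)\cap\Omega$ lying in all these open sets, and this point belongs to $\cW(\cO_S)$.
\end{proof}

\subsection{Images and fibrations}

\begin{lemma}\label{image}
Let $f:Y\to U$ be a morphism of smooth varieties, with $Y(k)$ dense in $Y(\Ad_k)$. If $(x_v)\in U(\Ad_k)$ and $x_v\in f(Y(k_v))$ for every $v$, then $(x_v)$ lies in the closure of $U(k)$.
\end{lemma}

\begin{proof}
Take a basic neighbourhood of $(x_v)$, with $S$ so large that $f$ extends to $\cY\to\cU$ and $\cY(\cO_v)\neq\emptyset$ for $v\notin S$. This is possible by the Lang--Weil estimates and Hensel's Lemma. The preimage of the neighbourhood in $Y(\Ad_k)$ is open and non-empty, hence it contains a rational point.
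\end{proof}

The next statement is a form of the fibration method of \cite[Prop. 3.1]{CTX13} and \cite[Prop. 4.1]{CLX}.

\begin{lemma}\label{fibration}
Let $f:Y\to\PP^m$ be smooth and surjective, with geometrically integral fibers. Suppose that $Y_t$ is pure for all the rational points $t$ of a dense open subset $P^\circ\subset\PP^m$. Then $Y$ is pure.
\end{lemma}

\begin{proof}
Let $Y'\subset Y$ be big. Since $f$ is flat and surjective, the open set $P'=f(Y')$ is big. After shrinking $P^\circ$ we may assume that $Y'_t$ is big in $Y_t$ for $t\in P^\circ$.

Consider a non-empty basic open set $\prod_{v\in S}\Omega_v\times\prod_{v\notin S}\cY'(\cO_v)$. For $S$ large, $f$ extends to a smooth surjection $\cY'\to\cP'$ with geometrically integral fibers, and by Lang--Weil and Hensel the map $\cY'(\cO_v)\to\cP'(\cO_v)$ is onto for $v\notin S$. The sets $f(\Omega_v)\cap P^\circ(k_v)$ are open and non-empty, so Lemma \ref{projective} gives a point $t\in\cP'(\cO_S)$ lying in all of them. Our basic open set then meets $Y'_t(\Ad_k)$, hence it meets $Y'_t(k)$.
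\end{proof}

\begin{lemma}\label{weil}
Let $B$ be a Severi--Brauer variety of dimension $r-1\geq1$ over $k$ and let $K$ be a finite \'etale $k$-algebra. Then the Weil restriction $R=R_{K/k}(B_K)$ is pure.
\end{lemma}

\begin{proof}
We may assume that $R(\Ad_k)\neq\emptyset$. Then $B$ has a point over every completion of every factor of $K$, and the Hasse principle for Severi--Brauer varieties gives $B_K\cong\PP^{r-1}_K$.

Let us view $K^r$ as a $k$-vector space, and let $Y\subset\PP(K^r)$ be the open set of vectors whose $r$ coordinates generate the unit ideal. Over $\overline k$ its complement is a union of linear spaces of codimension $r$, so $Y$ is big. The natural map $Y\to R$ is smooth, and it is surjective on $k_v$-points for every $v$. Hence the preimage of a big open subset of $R$ is big in $\PP(K^r)$, and we conclude by Lemmas \ref{projective} and \ref{image}.
\end{proof}

\section{Configurations of points and their classifying map}

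\subsection{The determinant fibration}

Let $d=\deg L$. We fix a divisor $D$ on $C$, defined over $k$, such that the line bundle $\Lambda=L(rD)$ has degree
\begin{equation}\label{large}
e\geq r(2g+1).
\end{equation}
If $E$ is stable of rank $r$ and degree $d$, then $E(D)$ has slope at least $2g+1$. Hence it is globally generated and $H^1(E(D))=0$.

Let $\cN\subset C\times|\Lambda|$ be the universal divisor, which is finite and flat of degree $e$ over the projective space $|\Lambda|$. For a Severi--Brauer variety $B$ of dimension $r-1$ we consider the Weil restriction
$$\pi:W_B=R_{\cN/|\Lambda|}(B\times\cN)\longrightarrow|\Lambda|.$$
A point of $W_B$ is a divisor $N\in|\Lambda|$ together with a morphism $N\to B$. The scheme $W_B$ exists and is smooth over $|\Lambda|$ by \cite[7.6, Thm. 4 and Prop. 5]{BLR}.

\begin{proposition}\label{pure}
For every $B$ over $k$, the variety $W_B$ is pure.
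\end{proposition}

\begin{proof}
The geometric fiber of $\pi$ over $N=\sum m_ip_i$ is the product of the schemes of $(m_i-1)$-jets of $\PP^{r-1}$, so it is non-empty and integral. If $N$ is reduced and defined over $k$, the fiber is $R_{N/k}(B_N)$, which is pure by Lemma \ref{weil}. Now apply Lemma \ref{fibration}.
\end{proof}

\subsection{The classifying map}

Let $V=k^r$ and $W=W_{\PP(V)}$. A point of $W$ is a divisor $N$ together with a surjection $q:V^*\otimes\cO_C\to Q$ onto a line bundle $Q$ on $N$. We associate to it the vector bundle $E$ defined by
$$0\longrightarrow E^*(-D)\longrightarrow V^*\otimes\cO_C\stackrel{q}{\longrightarrow}Q\longrightarrow0 .$$
Then $\det E\cong\cO_C(N-rD)\cong L$. The transpose of the first arrow is a map
$$s:V\otimes\cO_C\longrightarrow E(D)$$
which is generically invertible and has corank at most one at every point. Conversely, a map $s$ with these two properties is locally of the form $\operatorname{diag}(1,\dots,1,f)$, so the cokernel of its transpose is a line bundle on the divisor of $\det s$. Both constructions work in families. Hence $W$ is the moduli space of such pairs $(E,s)$, and $\pi$ sends a pair to the zero divisor of $\det s$.

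Let $\Bun$ be the stack of all rank $r$ bundles whose determinant is isomorphic to $L$ locally on the base. Forgetting $s$ gives a morphism $W\to\Bun$. For an open subset $U\subset M$, let $W^U\subset W$ be the open set where $E$ is stable with moduli point in $U$, and let $\varphi:W^U\to U$ be the classifying map.

\begin{proposition}\label{big}
Suppose that $(g,r,h)\neq(2,2,2)$. If $U$ is big in $M$, then $W^U$ is big in $W$.
\end{proposition}

\begin{proof}
We may work over $\overline k$. First we discard the locus where $H^1(E(D))\neq0$, then we count dimensions on $\Bun$.

\smallskip

\textbf{Step 1.} By Serre duality, $H^1(E(D))\neq0$ if and only if there is a non-zero $\omega\in V^*\otimes H^0(K_C)$ whose image $q(\omega)\in H^0(Q\otimes K_C)$ vanishes. Let us fix $N$, reduced or not. The surjections $V^*\otimes\cO_C\to\cO_N$ form an open subset of the vector space $V\otimes H^0(\cO_N)$, and this subset maps smoothly onto $\pi^{-1}(N)$. Given $\omega$, the divisor of common zeros of its components has degree at most $2g-2$. Hence the linear map
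$$V\otimes H^0(\cO_N)\longrightarrow H^0(K_C|_N),\qquad q\longmapsto q(\omega),$$
has rank at least $e-(2g-2)$. Up to scalars, $\omega$ depends on $rg-1$ parameters. So in every fiber of $\pi$ the locus $H^1(E(D))\neq0$ has codimension at least $e-(2g-2)-(rg-1)$, which exceeds $2$ by (\ref{large}). Its complement $W^\circ\subset W$ is therefore big.

\smallskip

\textbf{Step 2.} Over the open substack of $\Bun$ where $H^1(E(D))=0$, the spaces $V^*\otimes H^0(E(D))$ form a vector bundle, and $W^\circ$ is open in its total space. Thus $W^\circ\to\Bun$ is smooth. It remains to check that the bundles that are stable with moduli point in $U$ form a big open substack of $\Bun$.

The stack of pairs $F\subset E$, with $F$ a subbundle of rank $a$ and degree $d'$, has dimension $-\chi(E,E)+\chi(F,E/F)$. So the bundles that admit such a subbundle have codimension at least
$$-\chi(F,E/F)=a(r-a)(g-1)+rd'-ad$$
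in the stack of all bundles. The same bound holds in $\Bun$, since the condition is invariant under twisting by line bundles of degree zero. If $E$ is not stable there is such an $F$ with $0<a<r$ and $rd'\geq ad$. The bound is then at least $2$, unless $g=r=2$ and $d$ is even. Finally, the stable locus of $\Bun$ is a gerbe over $M$, so the preimage of $U$ is big in it.
\end{proof}

The group $\PGL(V)$ acts on $W$, preserving $\pi$, $W^U$ and $\varphi$. If $B$ is the twist of $\PP(V)$ by a Galois cocycle with values in $\PGL(V)$, then $W_B$ is the twist of $W$ by the same cocycle. Under the hypotheses of Proposition \ref{big} we thus obtain a big open subset $W^U_B\subset W_B$ and a morphism
$$\varphi_B:W^U_B\longrightarrow U.$$
Note that the target does not depend on $B$. The same construction applies when $B$ is defined over an extension of $k$.

\section{The Brauer class and the fibers of the classifying map}

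The automorphisms of a stable bundle are the scalars. Hence the projective spaces $\PP H^0(E(D))$ form a Severi--Brauer scheme over $M$. Its class is the obstruction class $\alpha$; this fixes the sign of $\alpha$.

Let us describe its value at a point $x\in M(K)$, where $K$ is an extension of $k$. Represent $x$ by a bundle $E$ on $C_{\overline K}$. For each $\gamma$ in the Galois group there is an isomorphism $u_\gamma:\gamma^*E\to E$, unique up to a scalar. These isomorphisms descend $\PP H^0(E(D))$ to a Severi--Brauer variety of class $\alpha(x)$. We can normalize them so that their determinants give the natural descent datum of $L$. Their failure to be a cocycle then takes values in $\mu_r$, so $r\alpha(x)=0$. Moreover $\alpha(x)$ is killed by $h^0(E(D))$, which is congruent to $d$ modulo $r$. Therefore
\begin{equation}\label{torsion}
h\,\alpha(x)=0 .
\end{equation}

\begin{lemma}\label{lift}
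Let $B$ be a Severi--Brauer variety of dimension $r-1$ over $K$ and let $x\in U(K)$. Then $x\in\varphi_B(W^U_B(K))$ if and only if $\alpha(x)=[B]$ in $\Br(K)$.
\end{lemma}

\begin{proof}
Over $\overline K$, the fiber of $\varphi$ over $x$ is the open subset of
$$\PP\big(V^*\otimes H^0(E(D))\big)$$
where $s$ is generically invertible and has corank at most one everywhere. It is non-empty, because $E(D)$ is globally generated and the matrices of corank at least two have codimension four.

On the fiber of $\varphi_B$ the Galois group acts through the cocycle of $B$ on the factor $V^*$, and through the $u_\gamma$ on the other factor. Hence $\varphi_B^{-1}(x)$ is a dense open subset of a Severi--Brauer variety of class $\alpha(x)-[B]$. As $K$ is infinite, it has a $K$-point exactly when this class vanishes.
\end{proof}

\begin{lemma}\label{values}
There are infinitely many finite places $v$ such that $\alpha$ takes on $U(k_v)$ every value in $\Br(k_v)[h]$.
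\end{lemma}

\begin{proof}
Since $h$ divides $e$, there is a finite extension of $k$ over which $\Lambda\cong\Lambda_0^{\otimes h}$ for some line bundle $\Lambda_0$. By (\ref{large}), $\Lambda_0$ is very ample. Let $v$ be a finite place that splits completely in this extension, so that $\Lambda_0$ is defined over $k_v$. Let $K/k_v$ be a field extension of degree $h$.

For a general $t$ in the $k_v$-vector space $H^0(C_K,\Lambda_0)$, the $h$ conjugates of the divisor of $t$ are reduced and pairwise disjoint. Their sum is a $k_v$-point $N$ of $|\Lambda|$, and $N$ is isomorphic, as a $k_v$-scheme, to the divisor of $t$. In particular $N$ is a scheme over $K$.

Now take a class in $\Br(k_v)[h]$ and represent it by a Severi--Brauer variety $B$ of dimension $r-1$. By local class field theory $K$ splits $B$, so there is a morphism $N\to B$. Thus the smooth variety $W_B$ has a $k_v$-point, and so does its dense open subset $W^U_B$. We conclude by Lemma \ref{lift}.
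\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The set $U(\Ad_k)^\alpha$ is closed, and it contains $U(k)$ by the reciprocity law.

Conversely, let $(x_v)\in U(\Ad_k)^\alpha$. By the exact sequence
$$0\longrightarrow\Br(k)\longrightarrow\bigoplus_v\Br(k_v)\longrightarrow\mathbb{Q}/\mathbb{Z}\longrightarrow0$$
there is a class in $\Br(k)$ whose localizations are the $\alpha(x_v)$. By (\ref{torsion}) its order divides $h$. Over a number field the index of a class equals its order, so this class is represented by a Severi--Brauer variety $B$ over $k$ of dimension $r-1$. By Lemma \ref{lift}, every $x_v$ lifts to $W^U_B(k_v)$. By Propositions \ref{pure} and \ref{big}, $W^U_B(k)$ is dense in $W^U_B(\Ad_k)$. Lemma \ref{image} then shows that $(x_v)$ is in the closure of $U(k)$.

To see that this closure is non-empty, take $B=\PP(V)$. The smooth variety $W$ has rational points, so $W^U$ has adelic points. Hence $W^U(k)\neq\emptyset$ and $U(k)\neq\emptyset$.

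\smallskip

(ii) If $h=1$, then $U(\Ad_k)^\alpha=U(\Ad_k)$ by (\ref{torsion}).

\smallskip

(iii) Start from a point of $U(k)$. By Lemma \ref{values} we can change it at one place so as to change the value of $\alpha$ there. The resulting adelic point is not in $U(\Ad_k)^\alpha$.
\end{proof}

\section{The genus 3 case: integral points on the Coble quartic}

Let $C$ be non-hyperelliptic of genus $3$, and take $r=2$ and $L=\cO_C$. By \cite{NR}, $\SU_C(2,\cO_C)$ is a quartic hypersurface $\{F=0\}$ in $|2\Theta|=\PP^7$, the Coble quartic. It is singular along the Kummer threefold of $C$, and $M$ is its smooth locus. An integral point of $M$ is thus a zero of $F$ which remains a non-singular zero modulo every prime outside $S$.

\begin{corollary}\label{coble}
Let $U$ be a big open subset of the smooth locus of the Coble quartic, and let $\Sigma$ be a finite set of places. Then $U(k)$ is dense in $U(\Ad^\Sigma_k)$ if and only if $\Sigma$ contains a place that is not complex.
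\end{corollary}

\begin{proof}
Let $v$ be a non-complex place. We claim that $\alpha$ takes both values of $\Br(k_v)[2]$ on $U(k_v)$. A general element $s\in\End(V)\otimes H^0(\cO_C(D))$ defines a point $(V\otimes\cO_C,s)$ of $W$. The resulting rational map to $W$ is equivariant when $\PGL(V)$ acts on $\End(V)$ by conjugation. After twisting, for every conic $B$ over $k_v$ we get a rational map from a $k_v$-vector space to $W_B$. Hence $W_B$ and $W^U_B$ have $k_v$-points, and the claim follows from Lemma \ref{lift}.

If $\Sigma$ contains such a place, every point of $U(\Ad^\Sigma_k)$ can therefore be completed to a point of $U(\Ad_k)^\alpha$, and Theorem \ref{main} applies. If all the places in $\Sigma$ are complex, the function $\sum_{v\notin\Sigma}\inv_v\alpha(x_v)$ on $U(\Ad^\Sigma_k)$ is locally constant, vanishes on $U(k)$ and is not identically zero.
\end{proof}

\begin{remark}
The same proof shows that, in any rank and for $(g,r)\neq(2,2)$, the big open subsets of the stable locus of $\SU_C(r,\cO_C)$ satisfy strong approximation off any one finite place.
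\end{remark}

\section{Del Pezzo manifolds of degree $\delta\geq2$}

\subsection{Elliptic sections and their involutions}

Let $X$ and $U$ be as in Theorem \ref{delpezzo}. The system $|H|$ defines a finite morphism $\phi:X\to\PP^{n+\delta-2}$. It is an embedding if $\delta\geq3$, and a double cover branched along a smooth quartic if $\delta=2$ (see \cite[Chapter 3]{IP}).

\begin{lemma}\label{unirational}
The variety $X$ is unirational over $k$.
\end{lemma}

\begin{proof}
Over a field of characteristic zero, a del Pezzo surface of degree at least two is unirational as soon as it has a rational point lying on no exceptional curve and, in degree two, outside the ramification curve (\cite[Thm. 29.4]{Man}, \cite{STV}). Consider the pairs made up of a point $x\in X$ and of a smooth surface through $x$ cut out by $n-2$ members of $|H|$. They form an irreducible family, and the general pair satisfies this condition. Since $X(k)$ is dense, there is $x\in X(k)$ for which the generic such surface through $x$ satisfies it. This surface is defined over a purely transcendental extension of $k$ and dominates $X$.
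\end{proof}

Let us call a linear space $\Pi\subset\PP^{n+\delta-2}$ of dimension $\delta-1$ \textit{good} if $\Gamma_\Pi=\phi^{-1}(\Pi)$ is a smooth curve. This curve is then connected, of genus one and degree $\delta$. Its image spans $\Pi$, by the Koszul complex and Kodaira vanishing. Consequently, the images of $\delta$ distinct points of $\Gamma_\Pi$ span $\Pi$, unless the sum of these points is linearly equivalent to $H$.

Put $T=X^{\delta-1}$. Let $G\subset T\times X$ be the open set of pairs $(y,x)$ such that $\phi(y_1),\dots,\phi(y_{\delta-1}),\phi(x)$ span a good $\Pi$. We define a morphism $G\to X$, $(y,x)\mapsto\sigma_y(x)$, by the linear equivalence
$$\sigma_y(x)+x\sim2y_1\qquad\text{on }\Gamma_\Pi .$$
Let $G'\subset G$ be the open subset where $(y,\sigma_y(x))$ again belongs to $G$. On $G'$ we have $\sigma_y(\sigma_y(x))=x$. So $\sigma_y$ is a birational involution of $X$ for every $y$ in the projection of $G'$.

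In the next lemma it is essential that no point $x$ is excluded.

\begin{lemma}\label{moving}
For every geometric point $x$ of $X$, we have $(y,x)\in G'$ for general $y\in T$, and the rational map $y\mapsto\sigma_y(x)$ dominates $X$.
\end{lemma}

\begin{proof}
A general $\Pi$ through $\phi(x)$ is good. Indeed $\Gamma_\Pi$ is smooth away from the finite set $\phi^{-1}(\phi(x))$ by Bertini's Theorem, and it is smooth at the points of this set because $d\phi$ has rank at least $n-1$ everywhere. The corresponding curves $\Gamma_\Pi$ cover a dense subset of $X$.

On one of these curves choose $y_1,\dots,y_{\delta-1}$ general, and let $x'\sim2y_1-x$. The divisors $\sum y_i+x$ and $\sum y_i+x'$ are reduced and not linearly equivalent to $H$. Hence each of them spans $\Pi$, so that $(y,x)\in G'$ and $\sigma_y(x)=x'$. As $y_1$ varies, $x'$ runs through a dense subset of $\Gamma_\Pi$.
\end{proof}

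Let $U_y\subset X$ be the largest open set on which $\sigma_y$ is defined and takes its values in $U$.

\begin{lemma}\label{centers}
For general $y\in T$, the open set $U_y$ is big.
\end{lemma}

\begin{proof}
We work over $\overline k$. The preimage of a general linear space $\Xi$ of dimension $\delta-2$ consists of $\delta$ reduced points of $U$. By Riemann--Roch on a curve $\Gamma_\Pi$ with $\Pi\supset\Xi$, the images of any $\delta-1$ of them span $\Xi$. Hence, for general $y$, the points $\phi(y_i)$ span such a $\Xi$.

Let $\widetilde X$ be the blow-up of $X$ at these $\delta$ points, with exceptional divisor $\Delta$. The projection from $\Xi$ becomes a morphism $p:\widetilde X\to\PP^{n-1}$, given by $H-\Delta$. We have
$$K_{\widetilde X}=-(n-1)(H-\Delta),$$
so the canonical bundle $\omega$ of $\widetilde X$ is pulled back from $\PP^{n-1}$. The involution $\sigma_y$ lifts to a birational map $\tau$ of $\widetilde X$, defined on a big open set $\widetilde X^\circ$, with $p\circ\tau=p$. Hence $\tau^*\omega\cong\omega$ on $\widetilde X^\circ$, and the Jacobian of $\tau$ is a non-zero regular function on $\widetilde X^\circ$. Such a function is constant. Therefore $\tau$ is \'etale on $\widetilde X^\circ$ and contracts no divisor.

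It follows that $\sigma_y$ sends the generic point of any prime divisor of $X$ either to the generic point of a divisor or to one of the $\delta$ points. In both cases the image lies in $U$.
\end{proof}

\subsection{Moving a rational point to an integral one}

\begin{proof}[Proof of Theorem \ref{delpezzo}]
One implication follows from the continuity of $U(\Ad^\Sigma_k)\to X(\Ad^\Sigma_k)$. For the other, we first construct (Step 1) a morphism to $U$ from a big open subset of $\PP^m\times X$ that meets every fiber over $X$. Then (Step 2) we spread it out, and (Step 3) we apply Lemma \ref{projective} in the fiber over a general rational point. Finally (Step 4) we remove the assumption of generality.

\medskip

\textbf{Step 1.} By Lemma \ref{unirational} there is a dominant rational map $\rho:\PP^m\dashrightarrow T$ over $k$. Let
$$\Psi:\PP^m\times X\dashrightarrow X,\qquad\Psi(b,x)=\sigma_{\rho(b)}(x).$$
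By Lemma \ref{moving}, for every $x$ the map $\Psi$ is defined at the general point of $\PP^m\times\{x\}$, and its restriction to this fiber is dominant.

Since $X$ is projective, $\Psi$ is defined at every point of codimension one. By generic flatness, all but finitely many of these points are sent to points of codimension at most one. Let $c_1,\dots,c_l\in X$ be the images of the remaining ones. By Lemma \ref{moving}, the set of pairs $(y,x)\in G$ with $x\in\overline{\{c_j\}}$ and $\sigma_y(x)\in U$ is a non-empty open subset of $T\times\overline{\{c_j\}}$. Its projection to $T$ is open and dense, and $c_j\in U_y$ for every rational point $y$ of this projection.

Using Lemma \ref{centers} as well, we fix $b_0\in\PP^m(k)$ such that $\rho$ is defined at $b_0$, the point $y=\rho(b_0)$ lies in the projection of $G'$, and $U_y$ is big and contains $c_1,\dots,c_l$. Let
$$Y=\Psi^{-1}(U_y)\subset\PP^m\times X,\qquad\Phi=\sigma_y\circ\Psi:Y\longrightarrow U.$$
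By the choice of $y$, the open set $Y$ contains all the points of codimension one, so it is big. It surjects onto $X$, because $\Psi$ is dominant on each fiber.

Let $X^\circ\subset U$ be a dense open subset such that, for $x\in X^\circ$, the fiber $Y_x$ is big in $\PP^m$ and $(y,x)\in G'$. Then
\begin{equation}\label{identity}
(b_0,x)\in Y\quad\text{and}\quad\Phi(b_0,x)=\sigma_y(\sigma_y(x))=x\qquad\text{for }x\in X^\circ .
\end{equation}

\medskip

\textbf{Step 2.} Choose a finite set of places $S_0$ such that, over $\cO_{S_0}$, there are a projective model $\cX$, open subschemes $\cU\subset\cX$ and $\cY\subset\PP^m\times\cX$, and a morphism $\cY\to\cU$ extending $\Phi$, with $\cY\to\cX$ surjective.

The complement of $\cY$ is defined by finitely many bihomogeneous equations, of degree at most $\kappa$, say, in the coordinates of $\PP^m$. At any point $\overline x\in\cX(\FF_v)$, one of these equations specializes to a non-zero form on $\PP^m_{\FF_v}$. If $\#\FF_v>\kappa$, this form does not vanish on the whole of $\PP^m(\FF_v)$. After enlarging $S_0$ we thus have
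\begin{equation}\label{uniform}
\cY_{\overline x}(\FF_v)\neq\emptyset\qquad\text{for all }v\notin S_0\text{ and all }\overline x\in\cX(\FF_v).
\end{equation}

\medskip

\textbf{Step 3.} Let $S\supset S_0$ and $x\in X^\circ(k)$. Since $\cX$ is projective, $x$ extends to a point of $\cX(\cO_S)$. Pulling $\cY$ back along this point, we get an open subscheme $\cY_x\subset\PP^m_{\cO_S}$. Its generic fiber is big, and by (\ref{uniform}) it has an $\FF_v$-point for every $v\notin S$. By Lemma \ref{projective} there are points $b\in\cY_x(\cO_S)$ arbitrarily close to $b_0$ at the places of $S$. Then $\Phi(b,x)\in\cU(\cO_S)$, and by (\ref{identity}) this point is arbitrarily close to $x$ at the same places. Hence $x$ lies in the closure of $\cU(\cO_S)$ in $\prod_{v\in S}X(k_v)$.

\medskip

\textbf{Step 4.} Now let $x\in X(k)$ be arbitrary. By Lemma \ref{moving} there is $b_1\in\PP^m(k)$ in the domain of $\rho$ such that $(\rho(b_1),x)\in G'$. The rational map
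$$\PP^m\dashrightarrow X,\qquad b\longmapsto\sigma_{\rho(b_1)}(\Psi(b,x)),$$
is dominant, it is defined at $b_1$, and it sends $b_1$ to $x$. By weak approximation on $\PP^m$, the point $x$ is a limit of points of $X^\circ(k)$ in $\prod_{v\in S}X(k_v)$. So the conclusion of Step 3 holds for all $x\in X(k)$.

To finish, take a point of $U(\Ad^\Sigma_k)$ whose image lies in the closure of $X(k)$, and a basic neighbourhood
$$\prod_{v\in S\setminus\Sigma}\Omega_v\times\prod_{v\notin S}\cU(\cO_v),\qquad S\supset S_0\cup\Sigma .$$
The open set $\prod_{v\in S\setminus\Sigma}\Omega_v$ contains a point of $X(k)$. By what we have just proved it contains a point of $\cU(\cO_S)$, and this point lies in the given neighbourhood.
\end{proof}

\begin{remark}\label{degreeone}
If $\delta=1$, only one elliptic section passes through a general point of $X$. The family of involutions then reduces to a single one and Lemma \ref{moving} fails. We do not know whether Theorem \ref{delpezzo} holds in this case.
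\end{remark}

\end{document}
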